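\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb{F}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Bounds for Commuting Involutions]{Sharp Bounds for Commuting Involutions in Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x,y$ be involutions in a finite simple group $G$. We show that $|x^G\cap C_G(y)|>|x^G|^{1/3}$ unless $G$ is $\PSU_3(2^a)$, $\PSU_5(2)$ or a Suzuki group. The exponent is best possible, and it improves to $1/2-o(1)$ in large rank or degree. We also determine, for every $n$, the largest order of a finite simple group containing involutions with $|x^G\cap C_G(y)|\le n$. These are sharp forms of a theorem of Guralnick and Robinson.
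\end{abstract}

\maketitle

\section{Introduction}

For involutions $x,y$ in a finite nonabelian simple group $G$, put
$$m(x,y)=|x^G\cap C_G(y)|.$$
Guralnick and Robinson \cite{GR1} showed that this number is never zero. Skresanov \cite{Sk} deduced that $|G|$ is bounded in terms of the number $n$ of all involutions in $C_G(y)$, and noted that his proof gives $|G|\le C_1n^{C_2n^2}$. The main theorem of \cite{GR2} is that a single class suffices: there is a function $f$ such that $m(x,y)\le n$ implies $|G|\le f(n)$. No estimate for $f$ is stated there.

We give two sharp forms of that theorem. The first compares $m(x,y)$ with $|x^G|$.

\begin{theorem}\label{t:main}
Let $x,y$ be involutions in a finite nonabelian simple group $G$, and let $m=m(x,y)$.
\begin{enumerate}
\item[(i)] We have $|x^G|<m^3$, except in the following cases:
\begin{enumerate}
\item[(a)] $G=\PSU_3(q)$ with $q$ even, $m=q-1$ and $|x^G|=(q-1)(q^3+1)$;
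\item[(b)] $G={}^2B_2(q)$, $m=q-1$ and $|x^G|=(q-1)(q^2+1)$;
\item[(c)] $G=\PSU_5(2)$, $x$ is a transvection and $y$ is not, $m=5$ and $|x^G|=165$.
\end{enumerate}
In particular, $|x^G|<(m+1)^4$ in all cases.
\item[(ii)] There is an absolute constant $c$ such that $|x^G|\le m^{2+c/r}$ if $G$ is of Lie type of rank $r$, and $|x^G|\le m^{2+c/\log n}$ if $G=A_n$.
\end{enumerate}
\end{theorem}

For algebraic groups, \cite[Corollary 1.2]{GR2} says that $x^G\cap C_G(y)$ has positive dimension. We obtain the following.

\begin{cor}\label{c:alg}
If $x,y$ are involutions in a simple adjoint algebraic group $G$ over an algebraically closed field, then $\dim (x^G\cap C_G(y))\ge\frac13\dim x^G$.
\end{cor}

The example at the end of the paper shows that neither the exponent $3$ nor the constant $\frac13$ can be improved, and that the exponent $2$ and the order of the term $c/r$ in (ii) are best possible.

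Note that $m(x,y)$ is the number of fixed points of $y$ on the cosets of $C_G(x)$. For primitive actions of almost simple groups, power lower bounds for the number of fixed points of \emph{some} involution are given in \cite{LSh,BT,BC}. Theorem \ref{t:main} concerns special actions, but applies to \emph{every} involution. For many sporadic groups, $m(x,x)$ was computed in \cite{BBHR}.

Our second result determines the best function $f$ exactly. Let $\mu(G)$ be the minimum of $m(x,y)$ over all involutions $x,y\in G$. For $k=4s+t$ with $0\le t\le3$, put
$$\alpha(k)=s\,(6s-3+t(t-1)).$$

\begin{theorem}\label{t:main2}
Every finite nonabelian simple group has $\mu(G)\ge3$. For $n\ge3$, the largest order $f(n)$ of such a group with $\mu(G)\le n$ is attained by one of the following groups, which are listed by increasing order.
$$
\begin{array}{c|ccccccc}
G&\PSU_3(4)&\PSU_5(2)&\Sp_8(2)&\PSU_7(2)&\Sp_{10}(2)&\Omega_9(3)&\Sp_{12}(2)\\
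\mu(G)&3&5&15&21&31&57&63\\ \hline
G&\PSU_9(2)&\Sp_{14}(2)&\Sp_{16}(2)&A_{37}&A_{38}&\Sp_{18}(2)&A_k\ (k\ge43)\\
\mu(G)&85&127&255&459&477&511&\alpha(k)
\end{array}
$$
In particular, for $n\ge630$ we have $f(n)=k!/2$, where $k$ is the largest integer with $\alpha(k)\le n$. Hence $\log f(n)\sim\sqrt{2n/3}\,\log n$.
\end{theorem}

The proofs use the classification of finite simple groups and the known involution classes and centralizers \cite{AS,Atlas,GLS,LS}. From \cite{GR1,GR2} we take the ideas of decomposing along the eigenspaces of $y$, and of placing all classes of involutions in a torus, an abelian unipotent radical or a product of commuting root subgroups. In characteristic $2$ those abelian subgroups are often too small for our purpose, and we also have to count involutions outside them.

\section{Proof of Theorem \ref{t:main}}

Write $N=|x^G|$ and $m=m(x,y)$. Counting commuting pairs gives
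\begin{equation}\label{e:sym}
m(x,y)\,|y^G|=m(y,x)\,|x^G|.
\end{equation}
So if $|x^G|\le|y^G|$, then $m(y,x)\ge m(x,y)$, and the inequality in (i) for $(x,y)$ implies the one for $(y,x)$.

A simple group with a class of at most $8$ involutions would embed in $A_8$, and no simple subgroup of $A_8$ has such a class. Thus (i) implies $m\ge3$. It therefore implies (ii) when the rank or degree is bounded.

\begin{lemma}\label{l:orbit}
Let $R$ be a normal subgroup of a finite group $H$ and let $g\in H$. If $R$ has a $g$-invariant normal series with abelian factors $V_i$, then $|g^H|\ge|(gR)^{H/R}|\prod_i|[V_i,g]|$.
\end{lemma}

\begin{proof}
We have $|C_H(g)|\le|C_{H/R}(gR)|\prod_i|C_{V_i}(g)|$.
\end{proof}

\subsection{Alternating Groups}

We treat $A_5$ as $\PSL_2(5)$. Let $N_n(k)=n!/(2^kk!(n-2k)!)$ be the number of products of $k$ disjoint transpositions in $S_n$. Let $m_n(k,l)$ be the number of these commuting with a given product $y$ of $l$ disjoint transpositions. Both numbers are $1$ if $k=0$, and are $0$ if $2k>n$. We show by induction that $m_n(k,l)^3>N_n(k)$ for $n\ge6$ and $1\le k\le n/2$.

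We have $m_n(k,l)=\sum_i\binom li b_iN_{n-2l}(k-i)$, where $b_i=m_{2i}(i,i)$ is $1,1,3,7,25$ for $i=0,\dots,4$. This gives the initial cases, listed for $k=1,2,\dots$:
$$
\begin{array}{c|c|c|c|c}
n&6&7&8&9\\ \hline
N_n(k)&15,45,15&21,105,105&28,210,420,105&36,378,1260,945\\
\min_l m_n(k,l)&3,5,3&3,9,7&4,12,16,7&4,18,28,21
\end{array}
$$
Let $n\ge10$. As $m_n(1,l)\ge\lfloor n/2\rfloor$, we may assume $k\ge2$. Put $g=n-2l$. If $(g-1)^3\ge n-1$, consider the image of a fixed point of $y$. The claim follows from
$$m_n(k,l)=m_{n-1}(k,l)+(g-1)m_{n-2}(k-1,l),\qquad N_n(k)=N_{n-1}(k)+(n-1)N_{n-2}(k-1).$$
Otherwise $l\ge2$ and $(2g-1)^3\le(2n-5)^2$. Considering the image of a $2$-cycle of $y$, we get
$$m_n(k,l)=m_{n-2}(k,l-1)+m_{n-2}(k-1,l-1)+(2l-2)m_{n-4}(k-2,l-2).$$
Now $N_{n-4}(k-2)/N_{n-2}(k-1)=\frac{2k-2}{(n-2)(n-3)}>\frac8{(2n-5)^2}$. By induction, the sum of the last two terms exceeds $N_{n-2}(k-1)^{1/3}$ times
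$$1+\frac{2n-4-2g}{(2n-5)^{2/3}}\ \ge\ (2n-5)^{1/3}.$$
Since $N_n(k)=N_{n-2}(k)+(2n-2k-1)N_{n-2}(k-1)$, this proves (i).

For (ii), let $x$ and $y$ have $2k$ and $2l$ transpositions, and put $s=\lfloor n/4\rfloor$. Consider two families of disjoint pairs: the $2l$ cycles of $y$, and $2(s-l)$ pairs of fixed points of $y$. Two pairs in the same family are interchanged by two double transpositions, both commuting with $y$. A family of $2h$ pairs gives $(2h)!/((2h-2i)!\,i!)\ge2^ii!\binom hi^2$ products of $i$ such elements with disjoint supports. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:alt}
m\ \ge\ 2^kk!\sum_i\binom ki^{-1}\binom li^2\binom{s-l}{k-i}^2\ \ge\ k!\binom sk^2 .
\end{equation}
Since $s!/(s-k)!\ge(s/\mathrm e)^k$, we have $m\ge(s/\mathrm e)^k$ and $m\ge(s/\mathrm e)^{2k}/k!$. Thus $N\le n^{4k}/k!^2\le C^km^2$ for an absolute constant $C$, and (ii) follows.

\subsection{Classical Groups in Odd Characteristic}\label{s:odd}

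For $\PSL_2(q)$ we have $m\ge(q+1)/2$ and $N\le q(q+1)/2<m^3$. In the other cases let $I$ be $\GL^\epsilon_n(q)$ $(n\ge3)$, $\Sp_{2n}(q)$ $(n\ge3)$ or $\OO^\epsilon_n(q)$ $(n\ge5)$, and put $w=2$, $4$ or $1$ respectively. We leave $\Omega_5(3)\cong\PSU_4(2)$ to the next subsection. The \emph{size} of a nondegenerate subspace is its dimension, or half its dimension in the symplectic case. Recall that involution classes of $G$ are invariant under diagonal automorphisms \cite[Theorem 4.2.2]{GLS}.

Fix a nonsquare $\lambda$ of the cyclic group $Z(I)$, and let $q\equiv\eta\pmod4$ with $\eta=\pm1$. An involution of $G$ is of the \emph{first kind} if it lifts to an involution of $I$. If $x$ is of this kind, let $a\le n/2$ be the size of its smaller eigenspace. Any other involution is of the \emph{second kind}, and has a lift $J$ with $J^2=\lambda$. The square roots of $\lambda$ form one $I$-class, with centralizer $\GL_{n/2}(q^2)$, $\GL_n^\eta(q)$ or $\GL^\eta_{n/2}(q)$ respectively. An orthogonal space admits them precisely when it has even dimension and square Gram determinant, and then they form two $\SO$-classes.

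If $G$ contains both kinds, then both eigenspaces of an involution of the first kind admit square roots of $\lambda$. For orthogonal groups this follows from the spinor norm. For $\PSL_n^\epsilon(q)$, a lift of determinant $1$ of an involution of the second kind shows that the $2$-part of $q-\epsilon$ divides $n$. So $-1$ is not an $n$th power in $Z(I)$, and the eigenspaces have even dimension.

If $G=\PSL_4^\epsilon(q)$ and $x$ is not a reflection, we regard $G$ as $\POm_6^\epsilon(q)$, where $x$ is of the first kind with $a=2$. In $\POm_8^+(q)$ we use triality to make $x$ of the first kind. So if $x$ is of the second kind, then $n\ge6$, $3$ or $10$ respectively.

The order formulae give the following counts in a space of size $b$.
\begin{enumerate}
\item[(A)] Outside the orthogonal case, there are $\gamma q^{wi(b-i)}$ involutory or trivial isometries whose $(-1)$-eigenspace has size $i$, where $\frac23\le\gamma<2$. Moreover $\gamma\ge1$ unless the space is unitary.
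\item[(B)] In the orthogonal case, let $0<i<b$. There are $\gamma q^{i(b-i)}$ nondegenerate $i$-spaces of a given discriminant, where $\gamma\ge\frac29$, and the two values of $\gamma$ have sum at least $\frac7{12}$. Moreover $\gamma\ge\frac13$ if $i=1$, and $\gamma\le\frac78$ if $b\ge5$.
\item[(C)] The number of square roots of $\lambda$, if nonzero, is $\gamma q^{b^2/2}$, $\gamma q^{b(b+1)}$ or $2\gamma q^{b(b-2)/4}$ respectively, where $0.63<\gamma<1.4$.
\end{enumerate}
For (B), write $|\OO_k^\pm(q)|=2\theta_kq^{k(k-1)/2}$, so that $\gamma=\theta_b/(2\theta_i\theta_{b-i})$. Use $\theta_1=1$, $\frac23\le\theta_2\le\frac43$, and $\frac79<\theta_k<1$ and $\theta_b/\theta_k\le\frac76$ for $3\le k<b$, $b\ge5$. The cases $i=1$ and $b\le4$ are direct; for $(b,i)=(4,2)$ the two values are $\frac12(1\pm q^{-1})^2$, or are both $\frac12(1+q^{-2})$.

Thus $N<2q^d$, where $d=wa(n-a)$ for the first kind, and $d=n^2/2$, $n(n+1)$ or $n(n-2)/4$ for the second. We now count suitable lifts of conjugates of $x$. At most two of them have the same image in $G$, and only one if $x$ is of the first kind with $a<n/2$.

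\medskip\noindent\emph{Both of the first kind.} Let the eigenspaces of $y$ have sizes $b$ and $n-b$. The quadratic $g(i)=i(b-i)+(a-i)(n-b-a+i)$ has leading coefficient $-2$, and
$$g(ab/n)=a(n-a)\,\frac{b^2+(n-b)^2}{n^2}\ge\frac{a(n-a)}2 .$$
Round $ab/n$ up or down at random, preserving its mean. The variance is at most $\frac14$, so one of the rounded values has $g(i)\ge\lfloor a(n-a)/2\rfloor$. Build the $(-1)$-eigenspace of $x$ from subspaces of sizes $i$ and $a-i$ in the eigenspaces of $y$. Put $e=w\lfloor a(n-a)/2\rfloor$. Outside the orthogonal case, (A) gives $m\ge\frac29q^e$.

In the orthogonal case $d$ is even, so $e=d/2$. Only the product of the two discriminants is prescribed, and $\frac29\cdot\frac7{12}>\frac18$. So $m\ge q^e/8$ if $a<n/2$, and $m\ge q^e/16$ if $a=n/2$. If $a\ge3$ then $e\ge6$, and $e\ge8$ when $a=n/2$. As $N\le\frac78q^{2e}$, we get $m^3>N$ for $a\ge3$.

\medskip\noindent\emph{Only $y$ of the second kind.} Apply (A) in the centralizer of the lift $J$ of $y$. In the orthogonal case, nondegenerate $J$-invariant subspaces have the required square determinant. We get $m\ge\frac13q^e$ with $e=d/2$, and $m\ge\frac23q^e$ if $a<n/2$.

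\medskip\noindent\emph{Only $x$ of the second kind.} Choose a square root of $\lambda$ on each eigenspace of $y$. In the orthogonal case half of the choices lie in each $\SO$-class, as $y$ commutes with a reflection. By (C), $m\ge0.39q^e$ with $e=n(n-4)/8$ in that case. Otherwise $m\ge0.19q^e$ with $e=d/2$.

\medskip\noindent\emph{Both of the second kind.} Outside the symplectic case, take the elements $Jt$, where $J$ lifts $y$ and $t\in C_I(J)$ is an involution whose $(-1)$-eigenspace on the natural module for $C_I(J)$ has dimension $i$. For $\PSL^\epsilon_n(q)$, the choice $i=\lfloor n/4\rfloor$ gives $m\ge\frac12q^e$ with $e=d/2-1$. For orthogonal groups the parity of $i$ determines the $\SO$-class. Taking $|i-n/4|\le1$ gives $m\ge\frac13q^e$ with $e=d/2$.

In the symplectic case, write the natural module as the tensor product of a symplectic plane and an orthogonal $n$-space $W$ of maximal Witt index. Generators $J,J'$ of $Q_8\le\SL_2(q)$ commute in $G$ and have common centralizer $\OO(W)$ in $I$. So $m\ge\frac12|\GL_n^\eta(q)|/|\OO(W)|\ge\frac3{16}q^e$ with $e=d/2$.

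\medskip
In every case $m\ge q^e/16$, $d-2e=O(d/n)$ and $d\ge n-1$, which proves (ii). Apart from orthogonal pairs of the first kind we have $m\ge q^e/6$, and so $m^3>N$ whenever $3e-d\ge6$. This leaves the following cases.
\begin{itemize}
\item Linear or unitary, $a=1$. Here $y$ is of the first kind and $N<2q^{2n-2}$. Using both eigenspaces of $y$ gives $m\ge\frac23(q^{2b-2}+q^{2(n-b)-2})$. This is at least $\frac43q^{n-2}$, and at least $\frac23q^2$ if $n=3$.
\item Symplectic, $a=1$. Here $N<2q^{4n-4}$. If $y$ is of the second kind, then $m\ge\frac23q^{2n-2}$. Otherwise $m\ge q^{4b-4}+q^{4(n-b)-4}$. This is at least $2q^{2n-4}$, and at least $q^4$ if $n=3$.
\item Orthogonal, $a=1$. Here $n=2h+1$, $q^h\ge25$, $N\le\frac78q^{2h}$, and $m\ge\frac13(q^h+q^{h-1})$ by (B).
\item Orthogonal, $a=2$. Here $q^{n-2}\ge81$, $N\le\frac78q^{2n-4}$ and $m\ge\frac29q^{n-2}$. For $y$ of the first kind, this bound comes from choosing a $1$-space in each eigenspace.
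\item Orthogonal, $n=10$, $x$ of the second kind. Here $m\ge0.39q^8$ and $N<2q^{20}$.
\end{itemize}
In each of them $m^3>N$.

\subsection{Classical Groups in Characteristic $2$}\label{s:even}

Let $V$ be the natural module. The \emph{rank} of $x$ is $k=\dim U$, where $U=(x-1)V$. If $V$ carries a form, then $U$ is totally isotropic, and $\omega((x-1)v,v')=(v,v')$ defines a nondegenerate Hermitian or symmetric form on $U$. This is Wall's parametrization \cite{Wa}: involutory isometries correspond bijectively to such pairs $(U,\omega)$. If $V$ has a quadratic form $\mathsf Q$, the involutions of $\Omega(V)$ correspond to the pairs with $k$ even and $\omega(v,v)=\mathsf Q(v)$ on $U$. Clearly $x$ commutes with $y$ if and only if $(U,\omega)$ is $y$-invariant.

The class of $x$ is determined by $k$ and, for symplectic and orthogonal groups, by whether $\omega$ is alternating. The one exception is that two families of maximal totally singular subspaces $U$ give two classes \cite{AS}. Put
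$$\phi_k=\prod_{i\le k}(1-q^{-i})>0.28,\qquad\sigma_k=\prod_{i\le k,\ i\text{ odd}}(1-q^{-i})>0.41,\qquad\psi_k=\prod_{i\le k}(1-q^{-2i})>0.68.$$
There are $\sigma_kq^{k(k+1)/2}$ nondegenerate symmetric forms on $\F_q^k$. For $k$ even, $\sigma_kq^{k(k-1)/2}$ of them are alternating.

First suppose that $G$ is not orthogonal. Let $W$ be a subspace of dimension $a=\lfloor\frac12\dim V\rfloor$, totally isotropic if there is a form. The group $A$ of elements acting trivially on $W$ and $V/W$ is abelian and meets every class of involutions. So $m\ge M:=|x^G\cap A|$.

\medskip\noindent\emph{Linear groups.} Let $n=\dim V$ and $e=k(n-k)$. Then $M\ge\phi_kq^e$ and $N=q^{2e}\phi_n/(\phi_{n-2k}\phi_k)$. So $M^3/N>\phi_k^4q^e\ge1$, except for $\PSL_3(2)\cong\PSL_2(7)$ and $\PSL_4(2)\cong A_8$, which have been treated.

\medskip\noindent\emph{Unitary groups.} Let $n=\dim V$ and $e=k(2a-k)$. Then $M\ge q^e\prod_{i\le k}(1+(-q)^{-i})\ge q^e/2$. Counting totally isotropic $k$-spaces gives $N/M=\prod_{0\le i<k}(q^{2(a-i)\mp1}+1)$, with the upper sign for $n$ even. This is less than $2q^e$ for $n$ even, and less than $2q^{e+2k}$ for $n$ odd. So $M^3>N$ unless $n=3$ or $5$.

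If $n=3$ we have (a). If $n=5$ and $k=1$, then $M=(q-1)(q^2+1)$ and $N/M=q^5+1$, which suffices for $q\ge4$. For $q=2$, $m$ is the number of isotropic points fixed by $y$. This is $37$ or $5$ according as $y$ has rank $1$ or $2$, giving (c).

Let $n=5$ and $k=2$, so that $N=q(q-1)(q^2+1)(q^3+1)(q^5+1)<q^{12}$. The stabilizer of $W$ has unipotent radical $R$ of order $q^8$, whose centre $A$ is the space of Hermitian $2\times2$ matrices. Take $x$ in the Levi subgroup, interchanging two basis vectors of $W$. It fixes matrices of both ranks, so we may take $y\in C_A(x)$. Since $|[A,x]|=|[R/A,x]|=q^2$, Lemma \ref{l:orbit} gives $m\ge q^4$.

\medskip\noindent\emph{Symplectic groups.} We may assume $(a,q)\ne(2,2)$. Let $e=k(2a-k+1)/2$. Then $N/M=\prod_{0\le i<k}(q^{a-i}+1)<2.4q^e$. If $k=1$, then $M=q^a-1$ and $M^3>N$. If $k\ge2$ and $\omega$ is not alternating, then $M\ge\frac38q^e$ and $q^e\ge32$, which suffices.

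Let $\omega$ be alternating. For $a=2$ a graph automorphism takes $x$ to a transvection, so let $a\ge3$. We have $M>0.41q^{e-k}$, which suffices if $q^{e-2k}\ge16$. Three cases remain. If $(a,k)=(3,2)$, then $M^2=(q^3-1)^2>(q^3+1)(q^2+1)=N/M$. If $(a,k,q)=(4,2,2)$, then $M=35$ and $N/M=153$.

Finally let $(a,k,q)=(4,4,2)$, so that $M=28$ and $N=64260$. Take $x$ in the Levi subgroup, with two Jordan blocks on $W$. In a suitable basis, its fixed points in $A$ are the matrices $\left(\begin{smallmatrix}B&S\\S&0\end{smallmatrix}\right)$ with $B,S$ symmetric of size $2$. These represent all classes of involutions, so we may take $y\in C_A(x)$. As $|x^A|=16$, we get $m\ge28+16$, and $44^3>N$.

\medskip\noindent\emph{Orthogonal groups.} Let $G=\Omega_n^\epsilon(q)$ with $n\ge8$ even. Put $\delta=1$ if $U$ is totally singular and $\delta=0$ otherwise, and let $d=k(n-k-\delta)$. Write $\theta_0=1$ and $\theta_{2i}=(1-\epsilon q^{-i})\psi_{i-1}$. The centralizer orders in \cite{AS} give
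$$N=\frac{q^d\theta_n}{\psi_{k/2}\,\theta_{n-2k}}\quad(\delta=1),\qquad N=\frac{q^d\theta_n}{\psi_{k/2-1}\,\psi_{n/2-k}}\quad(\delta=0).$$
Hence $\frac12q^d<N<2q^d$, and this holds for $n=4,6$ as well. We claim that
\begin{equation}\label{e:orth}
m\ge\kappa q^{d/2},
\end{equation}
where $\kappa=\frac16$ in general, and where for $k=2$ we may take $\kappa=\frac34$ if $\delta=1$ and $\kappa=\frac38$ if $\delta=0$.

Let $y=1+u$ have rank $l$. If $k=l=2$, use the abelian unipotent radical of the stabilizer of a singular point. It is an orthogonal space of dimension $n-2$, whose singular and nonsingular vectors give the two classes of rank $2$. Counting them proves the claim. So assume $(k,l)\ne(2,2)$.

The set $H=\{v:(v,uv)=0\}$ is a subspace of codimension at most $1$, and $\mathsf Q(uv)=(v,uv)$ for all $v$. Call the vectors of $H\setminus\ker u$ \emph{admissible}. The following counts hold in any even dimension $n\ge4$.
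\begin{enumerate}
\item There are at least $q^{n-1}(1-q^{1-l})$ admissible vectors. This uses only the bilinear form.
\item Each value of $\mathsf Q$ is taken by at least $q^{n-2}(1-q^{2-l})$ of them, and by at least $q^{n-1}(1-q^{-l})$ if $H=V$. Indeed $uH\le\ker u$ is totally singular, so $\mathsf Q$ is equidistributed on $v+uH$ for each $v\in H\setminus(uH)^\perp$.
\item If $l=2$ and $H\ne V$, then $q^{n-2}(1-q^{-1})(1+\epsilon q^{2-n/2})$ of them are singular. Indeed $uV=\langle z,z'\rangle$ with $z$ singular and $z'$ nonsingular, and we are counting the singular vectors of $z^\perp\setminus z'^\perp$.
\end{enumerate}

Let $j=\frac12\min(k,l)$ and $t=k-2j$. Choose $v_1,\dots,v_j$ in turn. With $U_i=\langle v_1,uv_1,\dots,v_i,uv_i\rangle$, we require that $v_{i+1}\in U_i^\perp$ have admissible image in $U_i^\perp/U_i$. If $\delta=1$, we take every $v_i$ singular. If $\delta=t=0$, so that $l\ge4$, we take $v_1$ nonsingular. Each $U_i$ is totally isotropic and is a free $\F_q[u]$-module of rank $i$. So $u$ has rank $l-2i$ on $U_i^\perp/U_i$, which has dimension $n-4i$. By (1)--(3) the number of sequences is at least
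$$\kappa\prod_{0\le i<j}q^{2i}q^{n-4i-1-\delta}=\kappa q^{j(n-j-\delta)}.$$
To check the constant, note that for $\delta=0$ the product of the correction factors is at least $\min(\frac38\cdot\frac12,\frac{15}{32}\cdot0.41)$. For $\delta=1$ it is at least $0.68/4$, and at least $0.68/2$ if $\epsilon=+$. Here a $4$-space of minus type cannot arise in (3), since $k$ is at most the Witt index. For $k=2$ there is a single factor, given by (2).

A given $U_j$ has $\phi_jq^{2j^2}$ bases as a module. In the basis $v_1,\dots,v_j,uv_1,\dots,uv_j$, the permitted $y$-invariant forms $\omega_j$ on $U_j$ have matrices $\left(\begin{smallmatrix}B&S\\S&0\end{smallmatrix}\right)$, where $B$ is symmetric with diagonal entries $\mathsf Q(v_i)$, and $S$ is symmetric and invertible. There are $\sigma_jq^{j^2}$ of these. As $\sigma_j\ge\phi_j$, we obtain at least $\kappa q^{j(n-2j-\delta)}$ pairs $(U_j,\omega_j)$.

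If $t>0$, then $V'=(U_j^\perp\cap\ker u)/uU_j$ is a nondegenerate quadratic space of dimension $n-4j\ge2t$, of type $\epsilon$ if $\delta=1$. By the class sizes above, it has at least $q^{t(n-4j-t-\delta)/2}$ pairs $(U',\omega')$ with invariants $t$ and $\delta$. Each $U'$ has $q^{jt}$ lifts to $U_j^\perp\cap\ker u$, and each lift gives a $y$-invariant pair $(U_j\oplus U',\omega_j\perp\omega')$. A pair $(U,\omega)$ arises at most $q^{jt}$ times, since $U$ has $q^{jt}$ free submodules $U_j$ of rank $j$, and $U'$ is the $\omega$-complement of $U_j$. Finally,
$$j(n-2j-\delta)+\tfrac12t(n-4j-t-\delta)=d/2 .$$

This proves \eqref{e:orth} unless $k=n/2$ and $\delta=1$, when our count may include two classes. In that case $\epsilon=+$, so the constant obtained exceeds $\frac13$. If $y^G$ is $\OO(V)$-invariant, the two classes contribute equally to $C_G(y)$ and we are done. Otherwise $uV=\ker u$ is maximal totally singular. Then the second bound in (2) applies at every step, and the constant is at least $1$. We can also run the construction with $j=n/4-1$ and $t=2$, taking for $U'$ the totally singular $2$-space $V'$ with any of its $q-1\ge q/2$ nonzero alternating forms. Since $\dim(U\cap uV)=n/2-j$, the choices $j=n/4$ and $j=n/4-1$ give the two classes. This proves the claim.

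Now $m^3>N$ if $k=2$ or $d\ge18$, leaving only $(n,k)=(8,4)$. If $\delta=1$, triality reduces this to $k=2$. If $\delta=0$, then $N<q^{16}<(q^8/6)^3$.

\medskip
In all four families our estimates give $N=O(q^{2k}m^2)$, while $\log_qm$ is at least a constant multiple of $k\dim V$. This proves (ii).

\subsection{Exceptional Groups in Odd Characteristic}

We use \cite[Table 4.5.1]{GLS}. The groups ${}^2G_2(q)$ $(q\ge27)$, $G_2(q)$ and ${}^3D_4(q)$ have one class of involutions, of size less than $q^4$, $2q^8$ and $2q^{16}$ respectively. The centralizers contain $\PSL_2(q)$, $\SO_4^+(q)$ and $\SL_2(q)\circ\SL_2(q^3)$. So $m$ is at least $\frac12q(q-1)$, $q^4$ and $\frac12q^4(q-1)(q^3-1)$ respectively, which suffices.

Otherwise write $G=(\mathbf G^F)'$ with $\mathbf G$ adjoint of rank $r$. Choose a maximal torus $\mathbf T$ on which $F$ acts as $t\mapsto t^{\pm q}$, with the minus sign exactly for ${}^2E_6(q)$ and for $E_7(q)$ with $q\equiv3\pmod4$. All involutions of $\mathbf T$ lie in $G$; for $E_7$, they are squares in $\mathbf T^F$. Involutions of $G$ that are conjugate in $\mathbf G$ are conjugate in $G$. So we may take $x,y\in\mathbf T$, and move $x$ by the Weyl group.

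Let $d$ be the number of roots with $\gamma(x)=-1$, and $e$ the number of these with $\gamma(y)=1$. Put $\mathbf H=C_{\mathbf G}(y)^\circ$ and $\mathbf K=C_{\mathbf H}(x)$, so that $e=\dim\mathbf H-\dim\mathbf K$. The order formulae give $|\mathbf H^F|>\frac12q^{\dim\mathbf H}$, and likewise $N<2q^d$. Also $|\mathbf K^{\circ F}|\le(\frac43)^rq^{\dim\mathbf K}$. The group $\mathbf K/\mathbf K^\circ$ has exponent at most $2$ and embeds in the fundamental group of $\mathbf H'$ \cite[II.4]{SS}. So it has order at most $4$, and at most $2$ for $F_4$. Hence $m\ge|\mathbf H^F:\mathbf K^F|\ge q^e/80$, and $m\ge q^e/13$ for $F_4$.

In $E_6$, $E_7$ and $E_8$, the group $\mathbf H$ has at least $32$, $56$ and $112$ roots, which is at least $\frac49$ of all roots. Averaging over the Weyl group, we may assume $e\ge4d/9$. Since $d=32$ or $d\ge40$, we get $3e-d\ge13$. This suffices, as $3^{13}>2\cdot80^3$.

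In $F_4$ the centralizers are $B_4$ $(d=16)$, with $24$ long and $8$ short roots, and $A_1C_3$ $(d=28)$, with $8$ long and $12$ short roots. By \eqref{e:sym} we may assume $|x^G|\le|y^G|$. If both have type $B_4$, take $x\ne y$; the two sets of short roots are disjoint, so $e=8$. If $y$ has type $A_1C_3$, averaging gives $e\ge8$ for $d=16$, and $e\ge12$ for $d=28$. Thus $3e-d\ge8$, and $3^8>2\cdot13^3$.

\subsection{Exceptional Groups in Even Characteristic}\label{s:exc}

The Suzuki groups give (b), and $G_2(2)'\cong\PSU_3(3)$.

Let $G={}^2F_4(q)'$. Its two classes of involutions have sizes
$$(q^2-1)(q^3+1)(q^6+1)<q^{11},\qquad q^2(q-1)(q^2+1)(q^3+1)(q^6+1)<q^{14}.$$
The parabolic subgroup involving ${}^2B_2(q)$ has elementary abelian normal subgroups $Z<A$ of orders $q$ and $q^5$. Here $A/Z$ is the natural module, and each nontrivial coset of $Z$ in $A$ consists of conjugate elements. The first class contains $Z\setminus\{1\}$ and the $(q-1)(q^2+1)$ cosets in the short orbit, and the other cosets lie in the second class (see \cite{Sh} and \cite[\S4.9]{Wi}). So $m\ge(q-1)(q^3+q+1)$ or $m\ge q^2(q-1)(q^2+1)$ respectively, which suffices for $q\ge8$.

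For $q=2$ these numbers are $11$ and $20$, and $N=1755$ or $11700$. As $A$ has $1755$ conjugates, $y$ lies in at least three of them. Every hyperplane of $A$ omits at least $4$ elements of each class, because each of the two orbits on $A/Z$ spans and has sum zero. Using two conjugates of $A$ gives $m\ge15$ or $m\ge24$, which suffices.

For the other groups we use \cite{AS} and \cite[Chapter 22]{LS}. A class of involutions is determined by its class in the algebraic group. If the latter has dimension $d$, then $N<3q^d$, and $N<2q^d$ for $E_7$ and $E_8$. The values of $d$ are:
$$
\begin{array}{c|c|c|c|c|c}
G_2&{}^3D_4&F_4&E_6^\pm&E_7&E_8\\ \hline
6,8&10,16&16,16,22,28&22,32,40&34,52,54,64,70&58,92,112,128
\end{array}
$$
In each case we use a parabolic subgroup whose unipotent radical has three levels $Q_1>Q_2>Q_3>1$, and a subgroup $K$ of its Levi factor. Suppose $y\in C_{Q_2}(K)$. Then $g\mapsto[g,y]$ is a $K$-equivariant homomorphism $Q_1\to Q_3$. Its kernel $R$ contains $Q_2$, and $RK\le C_G(y)$. By the Jordan--H\"older theorem,
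\begin{equation}\label{e:JH}
\text{the $K$-composition factors of $R$ include those of $Q_1/Q_3$, with multiplicity.}
\end{equation}

\medskip\noindent\emph{The groups $G_2$, ${}^3D_4$, $F_4$ and $E_6^\pm$.} Put $w=1,3,6,9$ respectively. Delete the node of the relative diagram with coefficient $3$ in the highest root. Let $K=\SL_2(q)$ be the long root factor of the Levi subgroup, and let $t\in K$ be an involution. Then $Q_1/Q_2$ is a sum of $w$ natural $K$-modules and $Q_3$ is natural. Also $Q_2=Z\times Q_3$, where $Z=C_{Q_2}(K)$ has order $q^w$.

Suppose $y\in Z$, and put $\nu=|x^G\cap tZ|$. By Lemma \ref{l:orbit}, the coset $tQ_2$ has at least $(q^2-1)q^{w-1}$ conjugates under $RK$. Conjugating by $Q_3$ shows that it contains at least $q\nu$ elements of $x^G$. Thus
\begin{equation}\label{e:nu}
m\ge(q^2-1)q^w\nu .
\end{equation}

For $G_2$ and ${}^3D_4$, $Z$ is a short root subgroup. If $1\ne z\in Z$, then $tz$ has rank $4$ on the natural module for $D_4$, so it is not a long root element. Hence $\nu=1$ and $\nu=q^w-1$ for the two classes. This deals with short root elements $y$. By \eqref{e:sym} it remains to consider two long root elements. Then $y$ lies in $q^w+1$ conjugates of $Q_3$, any two meeting in the root subgroup of $y$. So $m\ge(q^w+1)(q^2-q)$.

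For $F_4$, $Z$ is the module of symmetric $3\times3$ matrices for the Levi factor $\SL_3(q)$, which commutes with $K$. The diagonal entries correspond to three mutually orthogonal long roots. Products of $1$, $2$ and $3$ root elements for orthogonal long roots lie in the classes with $d=16,22,28$. Under $F_4(q)<E_6^\pm(q)$ they lie in those with $d=22,32,40$. The remaining class of $F_4(q)$ consists of short root elements. It also meets $Z$, and by a graph automorphism we may assume it does not contain $x$. So we may take $y\in Z$. Counting the zero matrix and the nonalternating symmetric matrices of ranks $1$ and $2$ gives $\nu\ge1$, $\nu\ge q^3-1$ and $\nu\ge(q^2-1)(q^3-1)$ for the three classes.

In all these cases the bound obtained gives $m^3>3q^d$.

\medskip\noindent\emph{The groups $E_7$ and $E_8$.} Let $\Sigma$ be a set of $7$ or $8$ mutually orthogonal roots. The roots outside $\pm\Sigma$ are the vectors $\frac12\sum_{\beta\in B}\pm\beta$. Here the \emph{blocks} $B$ are the complements of the lines of a Fano plane on $\Sigma$, or the planes of an affine $3$-space over $\F_2$ on $\Sigma$.

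If $S\subset\Sigma$ is not a block and $1\le|S|\le4$, then $S$ is a base of a Levi subsystem, and $x_S=\prod_{\beta\in S}x_\beta(1)$ has type $|S|A_1$. These elements represent all classes of involutions, with $d$ increasing with $|S|$. In $E_7$ the lines give $d=54$ and the other triples give $d=64$.

Fix a $4$-set $T\subset\Sigma$ that is not a block, and put $\Sigma'=\Sigma\setminus T$. In $E_7$, $T$ contains a line and $\Sigma'$ is not a line. So in both groups we may take $y=x_S$ with $S\subseteq T$. Give a root $\gamma$ the level $\sum_{\beta\in T}\langle\gamma,\beta^\vee\rangle\le3$. Let $K$ be the product of the groups $\SL_2(q)$ belonging to $\Sigma'$.

Each $J\subseteq\Sigma'$ with $1\le|J|\le3$ is $B\cap\Sigma'$ for exactly one block $B$. Let $V_J$ be the tensor product of the natural modules indexed by $J$. Each choice of signs on $B\cap T$ with sum $1$ or $2$ gives a composition factor $V_J$ of $Q_1/Q_3$. By \eqref{e:JH}, $V_J$ occurs in $R$ at least three times if $|J|=1$, and at least once if $|J|=2$ or $3$.

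Take $x=x_{S'}$ and put $s=|S'\cap\Sigma'|$. If $J$ meets $S'$, then $|[V_J,x]|=|V_J|^{1/2}$. Lemma \ref{l:orbit}, applied in $RK$, gives $m\ge(q^2-1)^sq^h$, where we can choose $S'$ to obtain:
$$
\begin{array}{c|ccccc|cccc}
d&34&52&54&64&70&58&92&112&128\\ \hline
s&1&2&2&3&3&1&2&3&4\\
h&11&16&16&19&19&21&32&37&40
\end{array}
$$
Since $q^2-1\ge\frac34q^2$, we have $m^3>2q^d$ in each column.

\subsection{Sporadic Groups}

We use the notation of \cite{Atlas}, in which the classes $2A,2B,\dots$ increase in size. Local structure and fusion are taken from \cite{Atlas}, \cite[Table 5.3]{GLS} and \cite[Chapter 5]{Wi}; for the Baby Monster see also \cite{BMW}. For each class $X$, the table gives $|X|$ (rounded up when written with a power of $10$) and a lower bound for $m(X,Y)$ valid whenever $|Y|\ge|X|$. The cube of the bound always exceeds $|X|$, which suffices by \eqref{e:sym}.

{\small
$$
\begin{array}{l|l|l||l|l|l}
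G&|X|&m\ge&G&|X|&m\ge\\ \hline
M_{11}&165&13&McL&22275&105\\
M_{12}&396,\ 495&8,\ 13&Suz&135135,\ 2779920&55,\ 315\\
M_{22}&1155&27&Ru&593775,\ 1252800&100,\ 455\\
M_{23}&3795&27&He&24990,\ 187425&30,\ 81\\
M_{24}&11385,\ 31878&45,\ 42&O'N&2857239&315\\
J_1&1463&31&Ly&1296826875&17325\\
J_2&315,\ 2520&11,\ 15&Th&976841775&2016\\
J_3&26163&31&HN&1539000,\ 74064375&120,\ 480\\
HS&5775,\ 15400&27,\ 30&Co_3&170775,\ 2608200&63,\ 396
\end{array}
$$
$$
\begin{array}{l|l|l}
G&|X|&m\ge\\ \hline
Co_2&56925,\ 1024650,\ 28690200&77,\ 330,\ 616\\
Co_1&46621575,\ 2065694400,\ 10680579000&759,\ 4095,\ 6336\\
Fi_{22}&3510,\ 1216215,\ 36486450&22,\ 231,\ 770\\
Fi_{23}&31671,\ 55582605,\ 1.29\cdot10^{10}&180,\ 4590,\ 27540\\
Fi_{24}'&4.87\cdot10^9,\ 7.82\cdot10^{12}&4590,\ 27540\\
J_4&3.99\cdot10^9,\ 4.78\cdot10^{10}&1771,\ 5280\\
\mathbb B&13571955000,\ 11707448673375,\ 1.57\cdot10^{17},\ 3.56\cdot10^{17}&4600,\ 4\cdot10^4,\ 10^8,\ 10^6\\
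\mathbb M&9.73\cdot10^{19},\ 5.80\cdot10^{27}&10^9,\ 10^{10}
\end{array}
$$}

We now justify the bounds, using \eqref{e:sym} without comment.

\medskip\noindent\emph{One class.} The centralizer contains $\GL_2(3)$ in $M_{11}$, and $2\times A_5$ in $J_1$ and $J_3$. In $McL$, $Ly$ and $O'N$ it contains $2.A_8$, $2.A_{11}$ and $4.\PSL_3(4)$, where classes of lengths $105$, $17325$ and $315$ lift to involutions. The groups $M_{22}$ and $M_{23}$ contain $\PSL_3(4)$, in which $m=27$. Finally $Th$ contains ${}^3D_4(2)$, in which \eqref{e:nu} gives $m(2B,2A)\ge24\cdot84$.

\medskip\noindent\emph{$M_{24}$, $Co_2$, $Fi_{22}$, $He$.} The sextet and trio subgroups $2^6$ of $M_{24}$ meet the two classes in $(45,18)$ and $(21,42)$ elements. The subgroups $2^{10}$ of $Co_2$ and $Fi_{22}$ meet the three classes in the listed numbers. In $\Sp_4(4)<He$ the root elements lie in $2A$ and the other involutions in $2B$. The centre of a Sylow $2$-subgroup of $\Sp_4(4)$ meets both classes. It lies in two subgroups $2^6$, whose union contains $30$ root elements and $81$ other involutions.

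\medskip\noindent\emph{$M_{12}$, $HS$, $Co_3$.} The set $x^G\cap C_G(y)$ contains an element other than $y$, by \cite[Corollary 2]{GR1} if $y\notin x^G$ and by the $Z^*$-theorem \cite{Gl} if $y\in x^G$. In the centralizers $2\times S_5$, $2\times\operatorname{Aut}(A_6)$, $2.\Sp_6(2)$ and $2\times M_{12}$, a noncentral involution has at least $10$, $30$, $63$ and $396$ conjugates. For $m(2B,2B)$ in $M_{12}$ and $m(2A,2A)$ in $HS$, use the subgroups $M_{11}$ and $M_{22}$.

\medskip\noindent\emph{$J_2$, $Suz$, $Ru$.} If $y\in2B$, then $C_G(y)\ge2^2\times L$ with $L=A_5$, $\PSL_3(4)$ or ${}^2B_2(8)$. For each of the $15$, $315$ or $455$ involutions $t\in L$, we have $t\in2A$ and $ty\in2B$. For $m(2A,2A)$, use the $11$ and $55$ involutions of $2_-^{1+4}<J_2$ and $2_-^{1+6}<Suz$, and the subgroup ${}^2F_4(2)'<Ru$. All involutions of these subgroups lie in $2A$, and by \S\ref{s:exc} a $2$-central involution of ${}^2F_4(2)'$ commutes with at least $15\cdot11700/1755=100$ involutions.

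\medskip\noindent\emph{$Fi_{23}$, $Fi_{24}'$.} Fix three commuting $3$-transpositions $d_i$ in $Fi_{23}$, or four in $Fi_{24}$. We may take $y$ in the group they generate. They commute with $180$ further transpositions. Each of these commutes with $51$ others, and each commuting pair with at least $18$ others. So there are $4590$ commuting pairs and at least $27540$ commuting triples, with distinct products. These give the required elements, after multiplying the triples by $d_1$ in $Fi_{24}$.

\medskip\noindent\emph{$J_4$.} The subgroup $2^{11}$ meets the classes in $(1771,276)$ elements. The subgroup $2^{10}$ contains $868$ elements of $2B$. So $C(2B)=2^{11}{:}M_{22}{:}2$ contains an element of $2B$ outside $2^{11}$. It has at least $330\cdot2^4$ conjugates by Lemma \ref{l:orbit}.

\medskip\noindent\emph{$Co_1$.} The subgroup $2^{11}$ contains $759$ elements of $2A$ and meets $2C$. For $y\in2B$ we have $C_G(y)\ge2^2\times G_2(4)$. If $t\in G_2(4)$ is an involution with $4095$ conjugates, then $t\in2A$ and $ty\in2B$. If it has $65520$ conjugates, then $ty\in2C$, so $m(2B,2C)>12000$. In $2^{11}{:}M_{12}\le C(2C)$, the $396$ fixed-point-free involutions of $M_{12}$ lie in $2C$, and Lemma \ref{l:orbit} gives $m(2C,2C)\ge396\cdot2^4$.

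\medskip
For the last three groups let $z\in2B$. Then $Q=O_2(C_G(z))$ is extraspecial; put $\bar Q=Q/\langle z\rangle$. Let $\mathcal X,\mathcal Y$ be orbits of $C_G(z)$ on the nonzero vectors of $\bar Q$. The function $v\mapsto\sum_{v'\in\mathcal X}(-1)^{(v,v')}$ is constant on $\mathcal Y$, and its squares sum to $|\bar Q||\mathcal X|$ over $\bar Q$. So an element lying over $\mathcal Y$ commutes with at least
\begin{equation}\label{e:par}
|\mathcal X|-\sqrt{|\bar Q||\mathcal X|/|\mathcal Y|}
\end{equation}
elements lying over $\mathcal X$.

\medskip\noindent\emph{$\mathbb B$.} Here $|\bar Q|=2^{22}$, and there are orbits of lengths $46575$ and $2049300$ belonging to $2B$ and $2D$. So \eqref{e:par} handles $(2B,2B)$, $(2B,2D)$ and $(2D,2D)$. In $2.{}^2E_6(2)\le C(2A)$, each of the $3968055$ root elements has one lift in $2A$ and one in $2B$. The largest class of involutions of ${}^2E_6(2)$ has length more than $2.6\cdot10^{12}$ and lifts to $2D$. This handles $(2A,2A)$, $(2A,2B)$ and $(2A,2D)$. For $y\in2C$ we have $C_G(y)\ge2^2\times F_4(2)$. The $69615$ long root elements of $F_4(2)$ give at least that many elements of each of $2A$ and $2B$. For $t$ in the class of length $350859600$ we have $t\in2D$ and $ty\in2C$. This handles the pairs involving $2C$.

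\medskip\noindent\emph{$HN$, $\mathbb M$.} In $2.HS<HN$, each of $5775$ involutions of $HS$ has one lift in each class. In $2.\mathbb B<\mathbb M$, the classes $2A$ and $2D$ of $\mathbb B$ lift to $2A$ and $2B$. This gives the bounds for $X=2A$.

Now take $y\in2B\cap Q$ with $y\ne z$, and let $Q_y=O_2(C_G(y))$. Then $Q\cap Q_y$ is abelian, so it has order at most $2^5$ or $2^{13}$. Apply \eqref{e:par} to the $2B$-orbit, of length $75$ or $8292375$. It shows that $C_G(y)\setminus Q_y$ contains some $x\in2B$. In $\mathbb M$, Lemma \ref{l:orbit} gives $m\ge46621575\cdot2^8$. In $HN$, the group $C_G(y)/Q_y\cong A_5\wr2$ acts on $Q_y/\langle y\rangle$ as $\OO_4^+(4)$. Either the image of $x$ has at least $30$ conjugates and commutator space of order $16$, or it is one of $60$ transvections. In the latter case $x$ inverts an element of order $4$ in $[Q_y,x]$, so $|x^{Q_y}|=8$. Thus $m\ge480$.

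\medskip
This completes the proof of Theorem \ref{t:main}.

\begin{proof}[Proof of Corollary \ref{c:alg}]
In characteristic $p>0$, after conjugation, $x$ and $y$ lie in the split simple groups $G(\F_q)'$ for infinitely many powers $q$ of $p$. None of these is an exception in Theorem \ref{t:main}. So $x^G\cap C_G(y)$ has at least a constant times $q^{(\dim x^G)/3}$ points over $\F_q$, and the result follows. In characteristic $0$, take $x,y$ in a split torus over $\mathbb Z[\frac12]$. Both dimensions are unchanged on reduction modulo a large prime.
\end{proof}

\section{Proof of Theorem \ref{t:main2}}

We have already seen that $\mu(G)\ge3$. Let $F(n)$ be the largest order of a group in the table of Theorem \ref{t:main2} whose entry is at most $n$. We must check the entries, and show that
\begin{equation}\label{e:goal}
|G|\le F(\mu(G))
\end{equation}
for every simple group $G$. First note that
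\begin{equation}\label{e:sp}
F(2^r-1)\ \ge\ |\Sp_{2r}(2)|\ >\ 2^{(2r-1)(r+1)}\qquad(r\ge2).
\end{equation}
For $r\le9$ this is clear from the table. For $r\ge10$ put $k=\lceil1.6\cdot2^{r/2}\rceil\ge52$. Then $\alpha(k)\le3k^2/8\le2^r-1$, and $k!/2>(k/\mathrm e)^k>2^{4.25k}>2^{2r^2+r}$.

\medskip
Let $G=A_k$ and $s=\lfloor k/4\rfloor$. If $x$ is a double transposition, and $y$ has $l$ transpositions and $g$ fixed points, then
$$m(x,y)=3\binom l2+l\binom g2+3\binom g4.$$
For $g\ge4$, replacing $(l,g)$ by $(l+2,g-4)$ decreases this by
$$4l(g-4)-3-2\binom{g-4}2+3\binom g4-3\binom{g-4}4\ \ge\ 0.$$
So the minimum over $y$ occurs at $l=2s$, and equals $\alpha(k)$.

The sequence $i!\binom si^2$ is log-concave. So for any other $x$, \eqref{e:alt} gives $m\ge\min(2\binom s2^2,s!)$, which exceeds $\alpha(k)$ when $s\ge6$. Thus $\mu(A_k)=\alpha(k)$ for $k\ge24$. For smaller $k$ we apply Theorem \ref{t:main} to the other classes, which have more than $21^3$ elements for $k\ge11$ and more than $63^3$ for $k\ge18$. We obtain:
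$$
\begin{array}{c|cccccccc}
k&5\text{--}8&9,10&11\text{--}17&18\text{--}23&24\text{--}27&28\text{--}35&36&39\text{--}42\\ \hline
\mu(A_k)\ge&3&5&21&63&127&255&459&511
\end{array}
$$
Comparing orders gives \eqref{e:goal} in each range. The other alternating groups are in the table of the theorem.

\medskip
For the sporadic groups, the least bound listed in Section 2 is a lower bound for $\mu(G)$, by \eqref{e:sym}. The groups $M_{11}$, $M_{12}$ and $J_2$ have $\mu\ge5$ and order less than $F(5)$. The groups $HN$, $Ly$, $Th$, $Fi_{23}$, $Co_1$ and $J_4$ have $\mu\ge63$ and order less than $F(63)$. The groups $Fi_{24}'$, $\mathbb B$ and $\mathbb M$ have $\mu\ge1023$ and order less than $2^{209}<F(1023)$. The others have $\mu\ge21$ and order less than $F(21)$.

\medskip
Now let $G$ be of Lie type. For $q$ even we have
$$\mu(\Sp_{2a}(q))=q^a-1,\qquad\mu(\PSU_n(q))=\frac{q^{2a}-1}{q+1}\quad(a=\lfloor n/2\rfloor).$$
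Indeed, these are the numbers of transvections commuting with an involution of rank $a$. They are also the least values of $M$ in \S\ref{s:even}, once we apply a graph automorphism in $\Sp_4(q)$. This verifies the symplectic and unitary entries. With \eqref{e:sp} it proves \eqref{e:goal} for $\Sp_{2a}(2^b)\le\Sp_{2ab}(2)$, and for $\PSU_n(2)$ with $n\le9$.

Next let $G=\Omega_n(3)$ with $n=7,9,11$. By \S\ref{s:odd}, $m\ge2\cdot3^{n-4}$ unless $-x$ is a reflection. In that case $m$ counts the nonsingular points of one discriminant in the two eigenspaces of $y$. A space of dimension $3,4,5,6$ or at least $7$ has at least $3,12,36,117$ or $351$ such points. So $\mu(\Omega_7(3))\ge15$ and $\mu(\Omega_{11}(3))\ge153$, which gives \eqref{e:goal} for these two groups. In $\Omega_9(3)$ the relevant points are those whose orthogonal complement has plus type. If $y$ negates a $4$-space, that space has plus type and $m=12+45$. For the other $y$ we have $m\ge117$. Hence $\mu(\Omega_9(3))=57$.

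For the remaining groups, the estimates above give $\mu(G)\ge\ell$, with $\ell$ as follows. We continue to regard $\Omega_5(3)$ as $\PSU_4(2)$.
$$
\begin{array}{l|l||l|l}
G&\ell&G&\ell\\ \hline
\PSL_n(q),\ q\text{ even}&q^{n-1}/2&{}^2B_2(q)&q-1\\
\PSU_n(q),\ q\text{ even}&(q^{2a}-1)/(q+1)&{}^2G_2(q)&q(q-1)/2\\
\Omega_n^\pm(q),\ q\text{ even},\ n\ge8&q^{n-3}/2&G_2(q)&q^3/2\\
\PSL_2(q),\ q\text{ odd}&(q+1)/2&{}^3D_4(q)&q^5/2\\
\PSL_3^\pm(q),\ q\text{ odd}&2q^2/3&{}^2F_4(2)'&15\\
\PSL_n^\pm(q),\ q\text{ odd},\ n\ge4&4q^{n-2}/3&{}^2F_4(q),\ q\ge8&q^4/2\\
\PSp_{2n}(q),\ q\text{ odd},\ n\ge3&2q^n&F_4(q)&q^5\\
\POm_{2n}^\pm(q),\ q\text{ odd},\ n\ge4&2q^n&E_6^\pm(q),\ E_7(q)&q^{10}\\
\Omega_{2h+1}(q),\ q\text{ odd},\ h\ge2&(q^h+q^{h-1})/3&E_8(q)&q^{22}
\end{array}
$$
If $\ell\le4$, then $|G|\le F(3)=62400$. So we may assume $\mu(G)\ge5$ and $|G|>F(5)=13685760$. Put $L=\log_2(\ell+1)$ and $r=\lfloor L\rfloor$. By \eqref{e:sp} it suffices to show that
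$$\log_2|G|\le(2r-1)(r+1).$$
The left side is less than $D\log_2q$, where $D$ is the degree of the order polynomial, and the right side exceeds $L(2L-3)$. Substituting $\ell$, this settles all but finitely many groups in each row, and for those the inequality holds with the exact value of $r$. The closest cases are shown below, with $D\log_2q$ rounded up.
{\small
$$
\begin{array}{c|c|c||c|c|c}
G&D\log_2q&(2r-1)(r+1)&G&D\log_2q&(2r-1)(r+1)\\ \hline
\PSL_6(2)&35&35&\Omega_5(9)&32&35\\
\PSL_7(2)&48&54&\Omega_7(5)&49&54\\
\PSU_3(16)&32&35&\Omega_{13}(3)&124&135\\
\PSU_5(4)&48&54&\Omega_{15}(3)&167&170\\
\PSU_{11}(2)&120&135&F_4(2)&52&54
\end{array}
$$}

This proves \eqref{e:goal}. The last assertions of the theorem follow from $\alpha(43)=630$ and $\alpha(k)\sim3k^2/8$. \qed

\medskip
We finish with the examples mentioned in the introduction.

\medskip
\noindent{\bf Example:} Let $G=\PSp_8(q)$ with $q$ odd. Let $x$ and $y$ lift to involutions whose $(-1)$-eigenspaces have dimensions $2$ and $4$. A conjugate of $x$ commutes with $y$ precisely when its $2$-dimensional eigenspace is $y$-invariant. Being nondegenerate, that space then lies in an eigenspace of $y$. Hence
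$$m=2q^2(q^2+1),\qquad|x^G|=\frac{q^6(q^8-1)}{q^2-1},$$
and $|x^G|/m^3\to\frac18$ as $q\to\infty$. In the algebraic group the two dimensions are $4$ and $12$, so equality holds in Corollary \ref{c:alg}.

For transvections in $\PSU_{2a+1}(q)$ with $q$ even, and $y$ of rank $a$, we have $m\sim q^{2a-1}$ and $|x^G|\sim q^{4a}$ as $q\to\infty$. So the exponent tends to $2+2/(2a-1)$. For double transpositions in $A_k$, and $y$ of largest support, we have $m\sim3k^2/8$ and $|x^G|\sim k^4/8$.

\end{document}
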